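# Special polynomials in P-recursive extensions have total degree at most the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Feng, Kauers and Li proved that a P-recursive extension of order $n$ without new constants has at most $n$ irreducible special polynomials, and that if it has exactly $n$, they are all linear. Their proof uses difference Galois theory and the structure of algebraic groups. We give a one-page proof, by elementary field theory, of a stronger statement: the degrees of the irreducible special polynomials always sum to at most $n$. This also supplies the degree bound that they left open. We add a short proof of their other theorem, on normal denominators.

## 1. Known results and what is new

Let $K$ be a field of characteristic zero with an automorphism $\sigma$. Let $t=(t_1,\dots,t_n)^T$ be a vector of indeterminates, and put $R=K[t]$ and $F=K(t)$. Extend $\sigma$ to $R$ and $F$ by
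$$\sigma(t)=At,\qquad A\in \mathrm{GL}_n(K).$$
A superscript $\sigma$ denotes the subfield of *constants*, that is, of elements fixed by $\sigma$. We assume that $F$ has no new constants:
$$F^\sigma=K^\sigma=:C. \tag{H}$$
The P-recursive extensions of [4] are the case where $K=C(x)$, $\sigma(x)=x+1$, and $A$ is a companion matrix.

An irreducible $p\in R$ is *special* if $p\mid\sigma^\ell(p)$ for some $\ell\ge1$. The least such $\ell$ is its *period*. Otherwise $p$ is *normal*. Two polynomials are *associate* if they differ by a factor in $K^*$. They are *shift equivalent* if one is associate to the image of the other under a power of $\sigma$. Degree means total degree in $t$.

Special polynomials are the main obstacle in parallel summation, because they can occur in the denominator of a sum without occurring in that of the summand. The main structure theorem of Chen, Feng, Kauers and Li is the following.

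**Theorem A** ([4, §3.1], for P-recursive extensions). *Assume (H). Suppose that $p_1,\dots,p_m$ are irreducible special polynomials, pairwise not shift equivalent, whose periods satisfy $\ell_1+\dots+\ell_m=n$. Then every irreducible special polynomial is a linear form in $t$.*

### Previous work

To my knowledge, the proof in [4] is the only one so far. It has four stages.

1. The difference Kolchin–Ostrowski theorem shows that non-associate irreducible special polynomials are algebraically independent. Hence $\sum\ell_i\le n$ always holds.
2. The structure theory of Picard–Vessiot rings and a generic choice of fundamental matrix show that, when $\sum\ell_i=n$, the Galois group has dimension $n$.
3. The Galois correspondence and a result on characters and unipotent elements show that the identity component of this group is a torus.
4. A theorem of Hendriks and Singer [7] diagonalizes an iterate of the system.

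Linearity is also proved in [4] for constant matrices $A$ with eigenvalues in $C$. Summation for constant $A$ is studied in [6, 8]. For general $A$, the authors of [4] note that no degree bound is known, and that computing all irreducible special polynomials is therefore an open problem.

### The new result

**Theorem 1.** *Assume (H). If $q_1,\dots,q_r$ are pairwise non-associate irreducible special polynomials, then*
$$\deg q_1+\dots+\deg q_r\le n.$$

Thus the inequality $\sum\ell_i\le n$ improves to $\sum \ell_i\deg p_i\le n$, and Theorem A follows by counting. The field $K$ and the invertible matrix $A$ are arbitrary, and $C$ need not be algebraically closed. The bound is sharp for every $n$ (Section 4).

The proof uses no result of [4] and none of the tools listed above. It needs Gauss's lemma, transcendence bases, and one textbook fact [9, Ch. VIII, §5]:

> **(D)** In characteristic zero, a derivation of a field extends uniquely to any algebraic extension. In particular, a derivation that vanishes on a subfield vanishes on every element algebraic over that subfield.

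The idea is to restrict the product of the $q_i$ to a generic line and show that each root is a root of one $n\times n$ determinant. The bound was suggested by the theory of prehomogeneous vector spaces [12], where the complement of the open orbit is cut out by determinants whose degree is the dimension of the space (see [11, §1]). We do not use that theory. The shortest-relation argument in Step 2 below is the classical proof that constants are linearly disjoint from a difference subfield.

## 2. Proof of Theorem 1

Up to associates, each $q_i$ has only finitely many shifts. After adding these to the list, we may assume that $\sigma$ permutes the $q_i$ up to associates. Then $Q=q_1\cdots q_r$ is squarefree, and
$$\sigma(Q)=\alpha Q\qquad\text{for some }\alpha\in K^*.$$
Put $d=\deg Q$. We must show that $d\le n$.

Take a second vector $v$ of $n$ indeterminates, and extend $\sigma$ to $L=K(t,v)$ by $\sigma(v)=Av$. Let $\overline L$ be an algebraic closure of $L$. With one more indeterminate $s$, fixed by $\sigma$, define
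$$P(s)=\frac{Q(t+sv)}{Q(t)}\in L[s].$$

**Step 1. The polynomial $P$ has coefficients in $L^\sigma$ and has $d$ simple roots in $\overline L$.**

Since $\sigma(t+sv)=A(t+sv)$, the substitution $t\mapsto t+sv$ commutes with $\sigma$. So $\sigma$ multiplies both $Q(t+sv)$ and $Q(t)$ by $\alpha$, and therefore fixes $P$.

The leading term of $P$ is $s^dQ_d(v)/Q(t)$, where $Q_d$ is the top homogeneous part of $Q$. So $\deg_sP=d$. The substitution $t\mapsto t+sv$ is an automorphism of $K[t,v,s]$, so $Q(t+sv)$ is squarefree in this ring. By Gauss's lemma it is squarefree in $L[s]$. As the characteristic is zero, its roots are simple.

**Step 2. The elements $t_1,\dots,t_n$ are algebraically independent over the field $E=K(L^\sigma)$.**

Let $(c_k)$ be a basis of $L^\sigma$ over $C$. It is linearly independent over $F$. Otherwise, take a shortest nontrivial relation $\sum f_kc_k=0$ with $f_k\in F$, scaled so that one coefficient is $1$. The relation $\sum(\sigma f_k-f_k)c_k=0$ is shorter, hence trivial. By (H), all $f_k$ then lie in $C$, a contradiction.

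Now let $G\in E[T_1,\dots,T_n]$ vanish at $t$. After clearing denominators, its coefficients lie in $K[L^\sigma]=\sum_k Kc_k$. So $G=\sum c_kg_k(T)$ with $g_k\in K[T]$. From $\sum c_kg_k(t)=0$ we get $g_k(t)=0$ for all $k$. Hence $G=0$.

**Step 3. Differentiate.**

By Step 2, we can complete $t_1,\dots,t_n$ to a transcendence basis of $\overline L$ over $E$. By (D), the partial derivatives with respect to the $t_j$ in this basis extend to derivations $D_1,\dots,D_n$ of $\overline L$. They satisfy $D_jt_i=\delta_{ij}$ and vanish on every element algebraic over $E$. In particular, they vanish on the coefficients of $Q$ and, by Step 1, on the roots of $P$. Let $B$ be the $n\times n$ matrix with entries $B_{ij}=D_jv_i$.

Let $\lambda$ be a root of $P$, and let $w$ be the row vector $(\nabla Q)(t+\lambda v)$. Then $w\neq0$, because $wv=Q(t)P'(\lambda)\ne0$. Applying $D_1,\dots,D_n$ to the equation $Q(t+\lambda v)=0$ gives, by the chain rule,
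$$w\,(I+\lambda B)=0.$$
So the $d$ distinct roots of $P$ are all roots of $\det(I+sB)$. This polynomial in $s$ has constant term $1$ and degree at most $n$. Hence $d\le n$. ∎

## 3. Proof of Theorem A

The $n$ polynomials $\sigma^j(p_i)$, for $1\le i\le m$ and $0\le j<\ell_i$, are irreducible, special and pairwise non-associate. Each has degree at least $1$. By Theorem 1, each has degree exactly $1$, and up to associates there is no other irreducible special polynomial.

It remains to see that they have no constant term. Their product $Q$ satisfies $\sigma(Q)=\alpha Q$ for some $\alpha\in K^*$. Its top homogeneous part $Q_n$ satisfies the same equation, since $\sigma$ preserves the grading of $R$. By (H), $Q/Q_n\in C$. So $Q$ is homogeneous, and hence so are its factors. ∎

## 4. Sharpness and computation

### The bound is sharp

A single irreducible special polynomial can have degree $n$. Let $\theta$ be an algebraic number of degree $n$ whose conjugates $\theta_1,\dots,\theta_n$ are multiplicatively independent. For example, in a cyclic number field of degree $n$, take a generator of a positive power of a prime ideal lying over a completely split prime. Let $K=\mathbb Q(x)$ with $\sigma(x)=x+1$, and let $A$ be the companion matrix of the minimal polynomial of $\theta$.

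Over $\overline{\mathbb Q}$ there are conjugate, linearly independent linear forms $y_1,\dots,y_n$ with $\sigma(y_i)=\theta_iy_i$. Their product lies in $\mathbb Q[t]$ and is special. It is irreducible over $K$, because its factors are permuted transitively by conjugation.

To check (H), let $a/b$ be a nonzero constant, with $a,b\in\overline{\mathbb Q}(x)[y]$ coprime. Then $\sigma(a)=\beta a$ and $\sigma(b)=\beta b$ for some $\beta\in\overline{\mathbb Q}(x)$. Each term $c(x)y^\mu$ of $a$ or $b$ gives $\beta=c(x+1)c(x)^{-1}\prod\theta_i^{\mu_i}$, so $\beta(\infty)=\prod\theta_i^{\mu_i}$. By multiplicative independence, only one exponent vector $\mu$ occurs. Thus $a/b$ is free of $t$, and (H) follows.

For $n=2$ and $\theta=2+i$, this gives $\sigma(t_1)=t_2$ and $\sigma(t_2)=4t_2-5t_1$. The special polynomial is $Q=5t_1^2-4t_1t_2+t_2^2$, with $\sigma(Q)=5Q$.

### Computing the special polynomials

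Let $K=C(x)$ with $\sigma(x)=x+1$, where $C$ is, say, a number field. Given $M\in\mathrm{GL}_k(K)$, the algorithm of [3], which extends Petkovšek's [10], finds all hypergeometric solutions of $\sigma(Y)=MY$. Equivalently, it lists the $\alpha\in K^*$ for which $\sigma(y)=\alpha My$ has a nonzero solution $y\in K^k$, up to factors $\sigma(u)/u$ with $u\in K^*$. For each listed $\alpha$ it gives a $C$-basis of the solutions. As observed in [4], a degree bound is all that is needed to apply such an algorithm.

**Corollary 2.** *For such $K$, under (H), all irreducible special polynomials can be computed.*

*Proof.* Let $\mathbf m$ be the column of monomials in $t$ of degree at most $n$, and write $\sigma(\mathbf m)=S\mathbf m$. A polynomial $Q=y^T\mathbf m$ satisfies $\sigma(Q)=\alpha Q$ exactly when $\sigma(y)=\alpha (S^T)^{-1}y$. By (H), any two nonzero solutions with the same $\alpha$ are proportional. So the algorithm lists all such $Q$ up to associates.

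The irreducible factors of each $Q$ are special, since $\sigma$ permutes them up to associates. By Theorem 1, the product of all irreducible special polynomials, taken up to associates, is on the list. It therefore suffices to factor the listed polynomials. ∎

This identifies the special factors that can occur in the denominator of a sum. It does not bound their multiplicities.

## 5. The theorem on normal denominators

The other theorem of [4] is independent of Theorem A and also has a short proof. The method is Abramov's dispersion argument [1, 2] (see also [5]), as in [4]. Our only change is to replace the repeated substitution by a telescoping sum, which yields an exact formula.

In this section $\sigma$ may be any automorphism of $R$, and (H) is not needed. For $h\in F$, let $N(h)$ be the product of the normal irreducible factors of its reduced denominator, with multiplicity. It is defined up to associates. The *dispersion* $\operatorname{disp}(h)$ is the largest $k\ge0$ such that $p$ and $\sigma^k(p)$ both divide $N(h)$ for some irreducible $p$. It is $-\infty$ if $N(h)=1$.

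**Theorem B** ([4, §2.1]). *Let $f=\sigma(g)-g$ with $g\in F$, and let $d=\operatorname{disp}(g)$. Then $\operatorname{disp}(f)=d+1$, and*
$$N(g)\ \Big|\ \gcd\Big(\prod_{i=0}^{d}\sigma^{i}N(f),\ \prod_{i=0}^{d}\sigma^{-i-1}N(f)\Big).$$

*Proof.* We use three immediate rules:

- $N(\sigma h)=\sigma N(h)$.
- $N(h\pm h')$ divides $N(h)N(h')$.
- An irreducible polynomial that divides exactly one of $N(h)$ and $N(h')$ keeps its multiplicity in $N(h\pm h')$.

Put $b=N(g)$. Then $N(f)\mid b\,\sigma(b)$. This settles the case $b=1$, and in general it gives $\operatorname{disp}(f)\le d+1$.

If $b\ne1$, choose an irreducible $p$ such that $p$ and $\sigma^d(p)$ divide $b$. By maximality of $d$, each of $p$ and $\sigma^{d+1}(p)$ divides exactly one of $b$ and $\sigma(b)$. So both divide $N(f)$, and $\operatorname{disp}(f)=d+1$.

Now telescope:
$$S_+=\sum_{i=0}^d\sigma^i(f)=\sigma^{d+1}(g)-g,\qquad S_-=\sum_{i=0}^d\sigma^{-i-1}(f)=g-\sigma^{-d-1}(g).$$
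By the definition of $d$, the polynomials $\sigma^{-d-1}(b)$, $b$ and $\sigma^{d+1}(b)$ are pairwise coprime. Hence $N(S_\pm)=b\,\sigma^{\pm(d+1)}(b)$, and
$$N(g)=\gcd\big(N(S_+),N(S_-)\big).$$
Finally, $N(S_+)$ divides the first product in the statement and $N(S_-)$ divides the second. ∎

In the P-recursive case, $\operatorname{disp}(f)$ is computed by the shift-equivalence algorithm of [4, §3.2], which we do not revisit.
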